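\documentclass[draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{\huge A Short Classification of Optimal Binary Locally Repairable Codes: Normal Form Approach}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An $[n,k,d]$ linear code is an $(n,k,r)$ locally repairable code (LRC) if each of its symbols is determined by at most $r$ others. It is called optimal if $d=n-k-\lceil k/r\rceil+2$. Hao, Xia, Shum, Chen, Fu and Yang showed that the optimal binary LRCs with $k>r$ fall into five classes. In this paper, we give a short proof of their theorem that uses only elementary linear algebra. Firstly, we show that when $d\ge 3$, the parity-check matrix reduces to disjoint all-one rows together with two further rows. Then, a single weight count in the dual code decides which of these matrices have locality $r$. This yields the parameters and the matrices of the codes at the same time, without the theory of almost MDS or near MDS codes.
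\end{abstract}

\section{Introduction}

A distributed storage system has to rebuild the content of a failed node from the surviving ones, and the cost of doing so grows with the number of nodes contacted. \emph{Locally repairable codes} (LRCs) keep this number small. A symbol of a $q$-ary $[n,k,d]$ linear code has \emph{locality} $r$ if it is determined by at most $r$ other symbols, and the code is an $(n,k,r)$-LRC if this holds for every symbol. Gopalan \emph{et al.} \cite{GHSY} proved the Singleton-like bound
\begin{equation}\label{singleton}
d\le n-k-\left\lceil \frac{k}{r}\right\rceil+2,
\end{equation}
and an LRC meeting it is called \emph{optimal}. Tamo and Barg \cite{TB} constructed optimal LRCs over fields of size about $n$. Over small fields such codes are scarce. Four classes of optimal binary LRCs were found in \cite{HXC16}. Hao \emph{et al.} \cite[Theorem 3]{Hao} added a fifth class and proved that the list is then complete. The ternary and quaternary cases were studied by Hao, Xia and Chen \cite{HXC17} and by Xi, Kong and Ge \cite{XKG}.

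The proof in \cite{Hao}, which is the only complete one we know of, has several stages. It shows that two families of shortened codes are maximum distance separable (MDS) and almost MDS, respectively. It deduces $d\le 2q$ from a bound of Faldum and Willems \cite{FW} on codes of small defect. It then determines the dual distance and the intersection pattern of the repair groups when $d>q$. Finally, it obtains the fifth class from the classification of binary near MDS codes by Dodunekov and Landgev \cite{DL}.

In this paper, we prove the same theorem by row operations on one parity-check matrix. The argument for $d\ge3$ has two parts.
\begin{itemize}
\item (see Proposition \ref{prop:normal}) The matrix has a normal form consisting of disjoint all-one rows and two more rows, which label the coordinates by vectors of $\F_2^2$. The restrictions $d\le4$ and $r\le 3$ come out of the reduction itself.
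\item (see Lemma \ref{lem:weight}) A nonconstant affine function on $\F_2^2$ has exactly two zeros. This bounds the weights of the dual codewords and decides which normal forms have locality $r$.
\end{itemize}
Together with the easy case $d=2$, they give the five classes and their parity-check matrices (see Theorem \ref{thm:main}):
\begin{enumerate}
\item $(k+k/r,k,r)$ with $d=2$ and $r\mid k$;
\item $(k+\lceil k/r\rceil,k,r)$ with $d=2$ and $r\nmid k$;
\item $(2k+2,k,1)$ with $d=4$ and $k\ge2$;
\item $(4l,3l-2,3)$ with $d=4$ and $l\ge3$;
\item $(k+d,k,k-1)$ with $k,d\in\{3,4\}$.
\end{enumerate}

Several ingredients come from earlier work. Placing low-weight dual codewords at the top of a parity-check matrix, and the treatment of $d=2$, are from \cite{HXC16,Hao}. Step 1 of Proposition \ref{prop:normal} is a direct binary version of their MDS shortening argument. Differences of columns within a repair group were used to bound the length of optimal LRCs in \cite{HXC17}, \cite{GXY} and \cite{XKG}. Our contribution is the normal form and the weight count, which replace all the remaining stages described above. No result of these papers is assumed in the proofs.

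Section \ref{sec:prelim} fixes the notation. Section \ref{sec:normal} derives the normal form, and Section \ref{sec:enum} enumerates the codes. Section \ref{sec:bound}, which the enumeration does not need, records a direct proof of the $q$-ary distance bound of \cite{Hao}. Section \ref{sec:conclusion} concludes.

\section{Notations and Preliminaries}\label{sec:prelim}

Let $\C$ be an $[n,k,d]$ linear code over $\F_q$ with dual code $\C^\perp$. Any $d-1$ columns of a parity-check matrix of $\C$ are linearly independent. A vector \emph{covers} the coordinates in its support, and a \emph{local check} is a word of $\C^\perp$ of weight at most $r+1$. By linearity, a symbol has locality $r$ exactly when some local check covers its coordinate. Two binary codes are \emph{equivalent} if they differ by a permutation of coordinates. We write $I_m$ for the identity matrix, $\one_m$ for the all-one row of length $m$, and $\otimes$ for the Kronecker product.

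Throughout, $k>r\ge1$ and $d\ge2$, as in \cite{Hao}. Write
\[
k=sr+t,\qquad 1\le t\le r,
\]
so that $s=\lceil k/r\rceil-1\ge1$. Equality in \eqref{singleton} then reads $n-k=s+d-1$, that is,
\begin{equation}\label{length}
n=s(r+1)+d+t-1.
\end{equation}

\begin{lemma}\label{lem:H}
An optimal $(n,k,r)$-LRC has a full-rank parity-check matrix $H$ with $s+d-1$ rows, of which the first $s+1$ are local checks.
\end{lemma}

\begin{proof}
Take a maximal linearly independent set of local checks. It spans all local checks, so it covers all $n$ coordinates. Since $n>s(r+1)$ by \eqref{length}, it has at least $s+1$ members. Extend it to a basis of $\C^\perp$.
\end{proof}

\section{Parity-check Matrices of Optimal Binary LRCs}\label{sec:normal}

In this section, $q=2$ and $d\ge3$. Put
\[
P_3=\begin{pmatrix}0&1&1\\1&0&1\end{pmatrix},\qquad
P_4=\begin{pmatrix}0&0&1&1\\0&1&0&1\end{pmatrix}.
\]
A \emph{normal form} is a matrix
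\begin{equation}\label{normal}
\left(\begin{array}{c|c}
I_s\otimes\one_{r+1}&0\\ \hline
Q_1\ \cdots\ Q_s&P_3
\end{array}\right)\quad(d=3)
\qquad\text{or}\qquad
\left(\begin{array}{c|c}
I_s\otimes\one_{r+1}&0\\
0&\one_4\\ \hline
Q_1\ \cdots\ Q_s&P_4
\end{array}\right)\quad(d=4),
\end{equation}
where each $Q_i$ is a $2\times(r+1)$ matrix with distinct columns. Let $A_i$ be the support of row $i$ for $1\le i\le s$, and let $D$ be the set of the last $d$ coordinates. The last two entries of column $x$ form its \emph{label} $p_x\in\F_2^2$. By adding row $i$ to one or both of the last two rows, we can \emph{translate} the labels in $A_i$ by any vector, leaving the other labels and the code unchanged.

\begin{proposition}\label{prop:normal}
An optimal binary $(n,k,r)$-LRC with $d\ge3$ has $d\le4$, $r\le3$ and $k=sr+1$, and up to equivalence it has a parity-check matrix \eqref{normal}. Conversely, every matrix \eqref{normal} is a parity-check matrix of an $[s(r+1)+d,\,sr+1,\,d]$ code, and these parameters give equality in \eqref{singleton}.
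\end{proposition}

\begin{proof}
Take $H$ from Lemma \ref{lem:H}. Its columns are distinct because $d\ge3$. Let $A_1,\dots,A_s$ be the supports of its first $s$ rows, and let $D$ be the set of coordinates outside them. Let $v_x\in\F_2^{d-1}$ be the part of column $x$ in the last $d-1$ rows.

\textbf{Step 1:} \emph{The set $D$.} By \eqref{length},
\begin{equation}\label{Dsize}
|D|\ge n-s(r+1)=d+t-1\ge d.
\end{equation}
The columns in $D$ vanish in the first $s$ rows, so any $d-1$ of the vectors $v_x$, $x\in D$, form a basis of $\F_2^{d-1}$. Fix one such basis. Every other $v_x$ with $x\in D$ is the sum of the whole basis, since otherwise fewer than $d$ columns would be dependent. As the columns are distinct, there is only one such $x$. Hence $|D|=d$ and $\sum_{x\in D}v_x=0$. Equality now holds throughout \eqref{Dsize}, so $t=1$ and the $A_i$ are pairwise disjoint of size $r+1$.

\textbf{Step 2:} \emph{The sets $A_i$.} Choose $a_i\in A_i$. By adding row $i$ to some of the last $d-1$ rows, make $v_{a_i}=0$. This changes no column outside $A_i$. For any other $y\in A_i$, Step 1 gives a set $X\subseteq D$ with
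\[
v_y=\sum_{x\in X}v_x=\sum_{x\in D\setminus X}v_x .
\]
Columns $a_i$ and $y$ agree in the first $s$ rows, so both $\{a_i,y\}\cup X$ and $\{a_i,y\}\cup(D\setminus X)$ are supports of codewords. Both sets have size at least $d$, which means
\begin{equation}\label{Xsize}
d-2\le|X|\le2.
\end{equation}
Thus $d\le4$, and $|X|=2$ if $d=4$.

\textbf{Step 3:} \emph{Change of basis.} The vectors $v_x$, $x\in D$, are a basis together with its sum. So are the columns of $P_3$, and so are the columns of $\binom{\one_4}{P_4}$. An invertible operation on the last $d-1$ rows therefore turns the former into the columns of $P_3$ if $d=3$, or of $\binom{\one_4}{P_4}$ if $d=4$. In the latter case each $v_y$ with $y\notin D$ is zero or a sum of two such columns, so its first entry is $0$. After a permutation of columns, $H$ has the shape \eqref{normal}. The columns of $Q_i$ are distinct because those of $H$ are, and hence $r+1\le4$.

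For the converse, the last $d-1$ rows of \eqref{normal} are independent on $D$, where the first $s$ rows vanish. So the rank is $s+d-1$ and the dimension is $sr+1$. The columns are nonzero and distinct, so the distance is at least $3$. If $d=4$, the first $s+1$ rows sum to $\one_n$, so all weights are even. Since $D$ is the support of a codeword, the distance is exactly $d$. Finally, \eqref{length} holds with $t=1$.
\end{proof}

The first $s$ rows of \eqref{normal} are local checks. So a normal form defines an optimal LRC exactly when every coordinate of $D$ is covered by a local check. The words $h$ in the row space of \eqref{normal} are given by
\begin{equation}\label{dual}
h_x=\varphi(p_x)+\varepsilon_i\quad(x\in A_i),\qquad
h_x=\varphi(p_x)+\varepsilon_0\quad(x\in D),
\end{equation}
where $\varphi:\F_2^2\to\F_2$ is linear, $\varepsilon_0,\dots,\varepsilon_s\in\F_2$, and $\varepsilon_0=0$ if $d=3$.

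\begin{lemma}\label{lem:weight}
Let the word $h$ in \eqref{dual} cover a coordinate of $D$.
\begin{enumerate}
\item If $\varphi=0$, then $d=4$ and $h$ has weight at least $4$.
\item If $\varphi\ne0$, then $h$ has weight $2$ on $D$ and weight at least $r-1$ on each $A_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\varphi=0$, then $\varepsilon_0=1$, so $d=4$ and $h$ covers all of $D$. If $\varphi\ne0$, each function $\varphi+\varepsilon_i$ takes both of its values exactly twice on $\F_2^2$. The $r+1$ labels in $A_i$ are distinct, so $h$ has at most two zeros there. The labels in $D$ exhaust $\F_2^2$, except that the label $0$ is absent when $d=3$, and in that case $\varphi(0)+\varepsilon_0=0$. So $h$ has weight $2$ on $D$.
\end{proof}

\section{Enumeration of Optimal Binary LRCs}\label{sec:enum}

Let $\C$ be an optimal binary $(n,k,r)$-LRC. In each case below, we find the possible parity-check matrices and check that they do define optimal LRCs.

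\smallskip
\textbf{Case 1:} $d=2$. Here $n=k+\lceil k/r\rceil=(s+1)(r+1)-(r-t)$. The matrix $H$ of Lemma \ref{lem:H} has $s+1$ rows, each of weight at most $r+1$, and no zero column. Keep a single $1$ in each column. The rows become disjoint, and at most $(s+1)(r+1)-n=r-t$ ones are erased. If $r\mid k$, then $t=r$, and up to the order of columns
\begin{equation}\label{class1}
H=I_{k/r}\otimes\one_{r+1}.
\end{equation}
If $r\nmid k$, then up to the order of columns
\begin{equation}\label{class2}
\begin{array}{l}
H\text{ arises from }I_{s+1}\otimes\one_{r+1}\text{ by deleting }r-t\text{ columns and then changing}\\
\text{at most }r-t\text{ zeros to ones, with every row weight staying at most }r+1.
\end{array}
\end{equation}

Conversely, the rows of any such matrix are local checks covering all coordinates. They are independent, since $s$ of them cannot cover $n>s(r+1)$ coordinates, so the dimension is $k$. No column is zero, while at least $t+1\ge2$ columns vanish in the first $s$ rows and are therefore equal. Hence $d=2$ and the code is optimal.

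\smallskip
\textbf{Case 2:} $d\ge3$ and $r=1$. Take the normal form given by Proposition \ref{prop:normal}, and translate the labels in $A_i$ to $\{0,w_i\}$, where $w_i\ne0$. Let $h$ be any local check covering a coordinate of $D$. It has weight at most $2$, so by Lemma \ref{lem:weight} it has $\varphi\ne0$ and vanishes on every $A_i$. Thus $\varphi(w_i)=0$ for all $i$. The kernel of $\varphi$ has only one nonzero vector, so all the $w_i$ equal one vector $w$.

If $d=3$, then $\varphi(w)=0$ shows that no local check covers the coordinate of $D$ with label $w$. Hence $d=4$. An invertible operation on the last two rows makes $w=(0,1)^T$ and only permutes the labels in $D$. After reordering the columns, the upper label row is $(0\cdots0\;0\,0\,1\,1)$. Add it to the row $(0\cdots0\;1\,1\,1\,1)$. Since $k=s+1$, the result is
\begin{equation}\label{class3}
H=\left(\begin{array}{c}
I_{k+1}\otimes(1\ \,1)\\ \hline
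\one_{k+1}\otimes(0\ \,1)
\end{array}\right),\qquad k\ge2.
\end{equation}
Its first $k+1$ rows are local checks covering all coordinates. By the converse in Proposition \ref{prop:normal}, it defines an optimal LRC.

\smallskip
\textbf{Case 3:} $d\ge3$ and $r\ge2$. By Proposition \ref{prop:normal}, $r\in\{2,3\}$. The labels in $A_i$ miss one vector of $\F_2^2$ if $r=2$, and none if $r=3$. Translating the missing vector, if any, to $0$, we may take $Q_i=P_{r+1}$ for all $i$. So each triple $(s,r,d)$ gives at most one code up to equivalence.

If $s\ge2$, a word covering a coordinate of $D$ and having $\varphi\ne0$ has weight at least $2+s(r-1)\ge2r>r+1$, by Lemma \ref{lem:weight}. So a local check covering a coordinate of $D$ has $\varphi=0$, and the same lemma forces $d=4$ and $r=3$. With $l=s+1$, the normal form is
\begin{equation}\label{class4}
H=\left(\begin{array}{c}
I_l\otimes\one_4\\ \hline
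\one_l\otimes P_4
\end{array}\right),\qquad l\ge3.
\end{equation}
Its first $l$ rows are local checks covering all coordinates, so it defines an optimal LRC.

If $s=1$, then $k=r+1\in\{3,4\}$ and $n=k+d$, and the normal form is
\begin{equation}\label{class5}
H=\begin{pmatrix}\one_k&0\\P_k&P_3\end{pmatrix}\quad(d=3)
\qquad\text{or}\qquad
H=\begin{pmatrix}\one_k&0\\0&\one_4\\P_k&P_4\end{pmatrix}\quad(d=4).
\end{equation}
These four parameter sets are those of the $[7,4,3]$ Hamming code, the $[8,4,4]$ extended Hamming code, the $[7,3,4]$ Simplex code and the $[6,3,3]$ punctured Simplex code. The duals of these codes cover all coordinates and are spanned by words of weight $4$, $4$, $3$ and $3$, respectively. So each of them has locality $k-1$ and is optimal. By the uniqueness just shown, they are the four codes defined by \eqref{class5}.

\smallskip
The three cases are exhaustive, and we have proved the classification.

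\begin{theorem}[{\cite[Theorem 3]{Hao}}]\label{thm:main}
Let $k>r\ge1$ and $d\ge2$. A binary $[n,k,d]$ linear code is an optimal $(n,k,r)$-LRC if and only if, up to equivalence, its parameters $(n,k,r)$, its distance and a parity-check matrix $H$ are as in one of the following five classes:
\begin{itemize}
\item $(k+k/r,k,r)$ with $d=2$ and $r\mid k$, and $H$ given by \eqref{class1};
\item $(k+\lceil k/r\rceil,k,r)$ with $d=2$ and $r\nmid k$, and $H$ given by \eqref{class2};
\item $(2k+2,k,1)$ with $d=4$ and $k\ge2$, and $H$ given by \eqref{class3};
\item $(4l,3l-2,3)$ with $d=4$ and $l\ge3$, and $H$ given by \eqref{class4};
\item $(k+d,k,k-1)$ with $k,d\in\{3,4\}$, and $H$ given by \eqref{class5}.
\end{itemize}
The last class consists of the $[7,4,3]$ Hamming, $[8,4,4]$ extended Hamming, $[7,3,4]$ Simplex and $[6,3,3]$ punctured Simplex codes, which are the four near MDS codes listed in \cite{Hao}.
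\end{theorem}

\begin{remark}
In the second class, \cite{Hao} also requires a row of weight $r+1$ to survive the deletion of columns. This can be arranged whenever $r$ is the least locality of $\C$. Indeed, some row of $H$ then has weight $r+1$, and in Case 1 we keep all the ones of that row. If $r$ is only an upper bound on the locality, the requirement must be dropped, as we have done in \eqref{class2}. For example, $I_2\otimes\one_3$ defines an optimal $(6,4,3)$-LRC whose dual has no word of weight $4$.
\end{remark}

\section{Upper Bound on the Minimum Distance of $q$-ary Optimal LRCs}\label{sec:bound}

For completeness, we also derive the $q$-ary distance bound of \cite{Hao} from Lemma \ref{lem:H}. The columns used are those of the original proof, but Plotkin's averaging argument takes the place of the MDS and almost MDS subcodes and of the appeal to \cite{FW}.

\begin{theorem}[{\cite[Theorem 2]{Hao}}]\label{thm:bound}
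A $q$-ary optimal $(n,k,r)$-LRC with $k>r\ge1$ and $d\ge2$ has $d\le2q$. If $r\nmid(k-1)$, then $d\le q$.
\end{theorem}

\begin{proof}
Take $H$ from Lemma \ref{lem:H}, and suppose that some $d+j$ columns have rank at most $d+j-2$. These coordinates support a two-dimensional subcode. Each coordinate is nonzero on at most $q$ of its $q+1$ one-dimensional subspaces. Hence $(q+1)d\le q(d+j)$, that is, $d\le jq$.

By \eqref{length}, the first $s-1$ rows of $H$ vanish on at least $d+t+r\ge d+2$ columns. Only $d$ rows remain, so we may take $j=2$. If $r\nmid(k-1)$, then $t\ge2$, and the first $s$ rows vanish on at least $d+t-1\ge d+1$ columns. Only $d-1$ rows remain, so we may take $j=1$.
\end{proof}

\section{Conclusions}\label{sec:conclusion}

In this paper, we gave a self-contained proof of the five-class theorem for optimal binary LRCs. For $d\ge3$, one choice of $\lceil k/r\rceil-1$ independent local checks already brings the parity-check matrix to a normal form with labels in $\F_2^2$. Counting the zeros of affine functions on $\F_2^2$ then singles out the two infinite families and the four exceptional codes, and row operations show that each of these codes is unique up to equivalence.

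\end{document}
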